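\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Dyck}{Dyck}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Lef}{Lef}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
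\newcommand{\Afp}{\mathbb{A}_{\mathrm f}^p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Kret's formula for the basic stratum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Kret's automorphic formula for the basic stratum of a Kottwitz variety from the formula for the whole variety by changing the Hecke operator away from $p$, and we obtain all its local factors from a single determinant of lattice paths.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Kr2}, continuing \cite{Kr1}, Kret described the $\ell$-adic cohomology of the basic stratum of the simple Shimura varieties of Kottwitz \cite{Ko2}. The trace of a Hecke operator times a power of Frobenius is a sum over the automorphic representations that are rigid at $p$. When $p$ splits completely in the center of the division algebra, the factor at $p$ of each term counts non-crossing Dyck paths. This article gives a simpler proof of both statements (Theorem~\ref{main}). No result of \cite{Kr1} or \cite{Kr2} is assumed.

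Kret's proof has three steps. The first, which he attributes to an idea of Clozel, truncates Kottwitz's count of points at $p$ and then goes through the stabilization again with the truncated functions. The later work of Liu \cite{Liu} and Kelkar \cite{Ke} on other strata takes the same route. We use only the final identity of Kottwitz for the whole variety. Each side of it involves finitely many characteristic polynomials, all with coefficients in a number field. On such a finite set, a condition at $p$ can be imposed by a locally constant function away from $p$. So the trace on the basic stratum is the trace of another Hecke operator on the whole variety, and nothing has to be counted or stabilized again. Separating finitely many conjugacy classes by a test function at auxiliary places is a familiar device in comparisons of trace formulas; only its use here is ours.

The second step shows that the contributing representations are rigid. Here we follow Kret, and we do not claim a simplification.

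The third step, which takes up most of \cite{Kr2}, computes compact traces on the representations $\Speh(h,t)$. Kret expands in products of Steinberg representations and uses strict paths for $h\geq t$. For $h\leq t$ he develops a dual theory, with characters and non-strict paths. The paths, and the idea of combining Tadi\'c's determinant with the Lindstr\"om--Gessel--Viennot lemma, are his. We observe that the expansion in characters alone handles every shape, and that the lemma applies to it without adaptation. For $h>t$ some of the paths have length zero. They block the boundary line, and this produces both the strictness and the sign in Kret's formula. The trace on the Steinberg representation and the second theory of paths are then unnecessary.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Notations}

Let $k$ be a finite extension of $\Q_p$, with uniformizer $\varpi$, residue field of order $q$, and valuation $\val(\varpi)=1$. Put $G_n=\GL_n(k)$ and $\nu=|\det|$. Haar measures give volume $1$ to the groups of integral points. For a block upper triangular subgroup $P=MN$, the constant term of $f\in C_c^\infty(G_n)$ is $f^{(P)}(g)=\delta_P^{1/2}(g)\int_N f(gu)\,du$. The Satake transform of a spherical function is a symmetric Laurent polynomial in $X_1,\dots,X_n$. If it is homogeneous of degree $d$, the function is supported on $\val\det=d$.

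Fix an integer $\alpha\geq1$. For $0\leq s\leq n$, the \emph{Kottwitz function} $f_{n\alpha s}$ is the spherical function with Satake transform
\[
q^{\alpha s(n-s)/2}\sum_{i_1<\dots<i_s}X_{i_1}^\alpha\cdots X_{i_s}^\alpha .
\]
An element of $G_n$ is \emph{compact} if all its eigenvalues have the same valuation. The compact elements form an open and closed set, with characteristic function $\chi_c$.

Let $\cR$ be the sum over $n\geq0$ of the Grothendieck groups of finite length representations of $G_n$. It is a commutative ring under normalized parabolic induction $\times$. We write $\pi(\eps)$ for $\pi\otimes(\eps\circ\det)$. A representation is \emph{semistable} if its cuspidal support consists of unramified characters. For $h,t\geq1$, the representation $\Speh(h,t)$ of $G_{ht}$ is the irreducible quotient of
\[
\St_h\nu^{(t-1)/2}\times\St_h\nu^{(t-3)/2}\times\dots\times\St_h\nu^{(1-t)/2},
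\]
where $\St_h$ is the Steinberg representation of $G_h$.

For $x,y\in\Q$ with $y-x\in\Z$ we define $Z(x,y)\in\cR$. If $y>x$, it is the character $\nu^{(x+y-1)/2}$ of $G_{y-x}$. Its normalized Jacquet module at the Borel subgroup is $\nu^x\otimes\nu^{x+1}\otimes\dots\otimes\nu^{y-1}$. We put $Z(x,x)=1$, and $Z(x,y)=0$ if $y<x$.

\section{Computation of the compact traces}\label{local}

Throughout this section we fix a rational number $\lambda\in[0,1]$ and write $m$ for its denominator.

\subsection{Products}

Let $f_n$ be the spherical function on $G_n$ with Satake transform $\prod_{i=1}^n(1+X_i^\alpha)$. Let $\chi_n$ be the characteristic function of the set of elements whose eigenvalues all have valuation $\alpha\lambda$. Define an additive map $c\colon\cR\to\C$ by $c(1)=1$ and $c(\pi)=\Tr(\chi_nf_n,\pi)$ for representations $\pi$ of $G_n$.

The function $\chi_n$ is the restriction of $\chi_c$ to $\val\det=\alpha\lambda n$. Hence $c(\pi)=0$ if $\lambda n\notin\Z$. If $s=\lambda n$ is an integer and $\eps$ is an unramified character, then
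\begin{equation}\label{normal}
\Tr(\chi_cf_{n\alpha s},\pi)=q^{\alpha s(n-s)/2}c(\pi),\qquad c(\pi(\eps))=\eps(\varpi)^{\alpha s}c(\pi).
\end{equation}

\begin{lemma}\label{ring}
The map $c$ is a ring homomorphism.
\end{lemma}

\begin{proof}
Let $P=MN$ have blocks of sizes $n_1$ and $n_2$. For a function $\phi$ invariant under conjugation by $\GL_n(\mathcal O_k)$, van Dijk's formula \cite{vD} reads $\Tr(\phi,\pi_1\times\pi_2)=\Tr(\phi^{(P)},\pi_1\otimes\pi_2)$. Comparing Satake transforms gives $f_n^{(P)}=f_{n_1}\otimes f_{n_2}$. For $g\in M$ and $u\in N$, the eigenvalues of $gu$ are those of the two blocks of $g$. Thus $(\chi_nf_n)^{(P)}=\chi_{n_1}f_{n_1}\otimes\chi_{n_2}f_{n_2}$.
\end{proof}

\subsection{Lattice paths and characters}

Let $\Lambda\subset\Q^2$ be the line formed by the points $\Lambda(x)=(x,\lambda x)$. A \emph{Dyck path} is a finite sequence of points on or below $\Lambda$, its \emph{vertices}, in which each step is $(1,0)$ or $(1,1)$. A single point is a path of length zero. A step $(1,0)$ has weight $1$, and a step $(1,1)$ starting at abscissa $x$ has weight $q^{-\alpha x}$. The weight of a path, or of a family of paths, is the product of the weights of all its steps. A path is \emph{strict} if no interior vertex lies on $\Lambda$. A family is \emph{non-crossing} if no two of its paths share a vertex. We write $\Dyck(x,y)$ for the total weight of the Dyck paths from $\Lambda(x)$ to $\Lambda(y)$.

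We use Clozel's formula \cite[Corollary to Proposition~1, p.~259]{Cl}. For $f$ spherical and $\pi$ of finite length, it states that
\begin{equation}\label{clozel}
\Tr(\chi_cf,\pi)=\sum_{P=MN}(-1)^{|I_P|}\Tr\bigl(\widehat\chi_Nf^{(P)},\delta_P^{-1/2}\pi_N\bigr).
\end{equation}
Here $P$ runs over the block upper triangular subgroups, and $I_P\subset\{1,\dots,n-1\}$ is the set of positions where one block ends and another begins. The function $\widehat\chi_N$ is the characteristic function of the $g\in M$ whose upper left $i\times i$ minor has valuation greater than $\frac in\val\det g$ for every $i\in I_P$.

\begin{lemma}\label{char}
We have $c(Z(x,y))=\Dyck(x,y)$.
\end{lemma}

\begin{proof}
We may assume that $n=y-x$ is positive and that $s=\lambda n$ is an integer; otherwise both sides are $1$ (if $n=0$) or both are $0$. Apply \eqref{clozel} to $f_{n\alpha s}$ and $\pi=Z(x,y)$.

The monomials of the Satake transform are the $\prod_iX_i^{\alpha e_i}$ with $e_i\in\{0,1\}$ and $\sum_i e_i=s$. Multiplication by $\widehat\chi_N$ keeps those with $e_1+\dots+e_i>\lambda i$ for all $i\in I_P$. For every $P$, the trace on the character $\delta_P^{-1/2}\pi_N$ is evaluation at $X_i=q^{-(x+i-1)}$. Summing over the subsets $I_P$ gives
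\[
c(\pi)=\sum_e\ q^{-\alpha\sum_ie_i(x+i-1)}\prod_{i=1}^{n-1}\bigl(1-\mathbf 1_{e_1+\dots+e_i>\lambda i}\bigr).
\]
Consider the path from $\Lambda(x)$ with steps $(1,e_1),\dots,(1,e_n)$. The power of $q$ is its weight. The product is $1$ if it is a Dyck path and $0$ otherwise.
\end{proof}

\subsection{Non-crossing paths}

Fix $h,t\geq1$ and put
\[
r=\min(h,t),\qquad r'=\max(h,t),\qquad x_0=1-\tfrac{h+t}2,\qquad v_j=\Lambda(x_0+j).
\]
The lists $0,\dots,r-1$ and $r',\dots,r'+r-1$ contain each residue modulo $m$ equally often if and only if
\begin{equation}\label{div}
m\mid h\quad\text{or}\quad m\mid t.
\end{equation}
Sufficiency is clear. For necessity, let $m>1$ and let $z$ be a primitive $m$-th root of unity. Summing $z^j$ over both lists gives $(1-z^r)(1-z^{r'})=0$.

When \eqref{div} holds, there is thus a unique permutation $w_0$ of $\{0,\dots,r-1\}$ that satisfies $r'+w_0(a)\equiv a\pmod m$ and is decreasing on each residue class. Let $\Dyck^+$ be the total weight of the non-crossing families of $r$ Dyck paths joining $v_a$ to $v_{r'+w_0(a)}$ for $0\leq a<r$. Let $\Dyck^+_{\mathrm{str}}$ be the same sum over families of strict paths. Define
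\[
\Pol_\lambda(h,t)=\begin{cases}
\sign(w_0)\Dyck^+&\text{if \eqref{div} holds and }h\leq t,\\
(-1)^{ht-t}\sign(w_0)\Dyck^+_{\mathrm{str}}&\text{if \eqref{div} holds and }h>t,\\
0&\text{if \eqref{div} fails.}
\end{cases}
\]

\begin{theorem}\label{speh}
We have $c(\Speh(h,t))=\Pol_\lambda(h,t)$. For $0<\lambda<1$ this is non-zero if and only if $m$ divides $h$ or $t$. For $\lambda\in\{0,1\}$ it is non-zero if and only if $h=1$.
\end{theorem}

\begin{proof}
Tadi\'c's formula (\cite{Ta2}, see also \cite[Theorem~1]{LM}), in the form obtained by applying the Zelevinsky involution, is the identity
\[
\Speh(h,t)=\det\bigl(Z(x_0+a,\,x_0+t+b)\bigr)_{0\leq a,b<h}
\]
in $\cR$, valid for all $h,t$. The Lindstr\"om--Gessel--Viennot lemma \cite{Li,GV} says that, in a weighted acyclic directed graph, a determinant of path sums is the signed sum over vertex-disjoint families of paths, paths of length zero included. With Lemmas~\ref{ring} and~\ref{char} it gives
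\begin{equation}\label{lgv}
c(\Speh(h,t))=\det\bigl(\Dyck(x_0+a,\,x_0+t+b)\bigr)=\sum\sign(\sigma)\cdot\text{weight}.
\end{equation}
The sum runs over the permutations $\sigma$ of $\{0,\dots,h-1\}$ and the non-crossing families of Dyck paths from $v_a$ to $v_{t+\sigma(a)}$. It remains to describe these families.

Suppose that $h\geq t$. Each of the points $v_t,\dots,v_{h-1}$ is both a starting point and an end point, so it carries a path of length zero. The other $t$ paths join $v_a$ to $v_{h+w(a)}$ for some permutation $w$ of $\{0,\dots,t-1\}$. They are strict, because each of $v_0,\dots,v_{h+t-1}$ is an extremity of some path of the family. Conversely, strict paths avoid $v_t,\dots,v_{h-1}$. We have $\sigma(a)=h-t+w(a)$ for $a<t$ and $\sigma(a)=a-t$ for $a\geq t$. Therefore
\[
\sign(\sigma)=(-1)^{t(h-t)}\sign(w)=(-1)^{ht-t}\sign(w).
\]
If $h\leq t$, put $w=\sigma$. In both cases we are left with $r$ paths from $v_a$ to $v_{r'+w(a)}$.

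A path rises by an integer, so $r'+w(a)\equiv a\pmod m$. In particular there is no family unless \eqref{div} holds. Suppose that $a<a'$, that $a\equiv a'\pmod m$, and that $w(a)<w(a')$. Subtract the height of the path starting at $v_a$ from that of the path starting at $v_{a'}$. The difference is an integer and changes by at most $1$ at each step. It is $\geq0$ at the abscissa of $v_{a'}$ and $\leq0$ at the abscissa of $v_{r'+w(a)}$. So the two paths share a vertex, which is excluded. Hence $w=w_0$, and the formula follows.

All weights are positive, so the sum is non-zero exactly when a family exists. Let $0<\lambda<1$ and assume \eqref{div}. Join each pair $\Lambda(x),\Lambda(y)$ prescribed by $w_0$ by the path that takes all its horizontal steps first. This path is strict. Its vertices $(X,Y)$ satisfy $Y\geq\lambda x$ and $X-Y\leq(1-\lambda)y$, with at least one equality. Two pairs in the same residue class are nested, so these inequalities show that their paths are disjoint. Paths in different classes have different heights modulo $\Z$. Thus the family is non-crossing.

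Finally, if $\lambda\in\{0,1\}$, all paths run along $\Lambda$ and $m=1$. The path from $v_0$ to $v_{r'+w_0(0)}=v_{h+t-1}$ then passes through every $v_j$. So a family in \eqref{lgv} exists if and only if $h=1$.
\end{proof}

\begin{remark}
By \eqref{normal}, this contains the theorems of both \S2.4 and \S3.2 of \cite{Kr2}. For $h=t$ the proof shows that $\Dyck^+=\Dyck^+_{\mathrm{str}}$. The non-vanishing criterion stated there needs the exception for $s=0$ and $s=n$ given above: in these cases only the spherical Speh representation has non-zero trace.
\end{remark}

\section{Application to Shimura varieties}

\subsection{Notations and assumptions}

The setting is that of \cite[\S4.1]{Kr2}.
\begin{enumerate}
\item $F=\cK F^+$ is a CM field, with $F^+$ totally real and $\cK$ imaginary quadratic. The division algebra $D$ has center $F$, dimension $n^2$ over $F$, and an involution $*$ of the second kind.
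\item $G$ is the $\Q$-group of $g\in D^\times$ with $g^*g\in\mathbb G_m$. It carries a Shimura datum as in \cite[\S1]{Ko2}, with cocharacter $\mu$ and reflex field $E$.
\item $p$ is a prime of good reduction \cite[\S5]{Ko1} that splits in $\cK$. Thus
\[
G(\Q_p)=\Q_p^\times\times\prod_{\wp\mid p}\GL_n(F_\wp^+),
\]
where the first coordinate is the similitude factor. We write $\chi_c$ for the product of the functions $\chi_c$ on the general linear groups.
\item $K=K^pK_p$ with $K_p$ hyperspecial and $K^p$ sufficiently small. We fix a prime $\p\mid p$ of $E$, with residue field $\F_q$ and geometric Frobenius $\Phi_\p$. The special fiber at $\p$ of the moduli space is $\Sh_K$, and $B\subset\Sh_K$ is the basic stratum. Both are proper (\cite[\S5]{Ko1}, \cite{RR}).
\item $\xi$ is an irreducible algebraic representation of $G$, and $\cL$ is the associated $\ell$-adic local system, with $\ell\neq p$. We identify $\overline\Q_\ell$ with $\C$.
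\item $A$ is the identity component of the real points of the split center of $G$. The quotient $G(\Q)A\backslash G(\A)$ is compact. The space $\cA(G)$ consists of the automorphic forms on which $A$ acts by the inverse of its character on $\xi$. Sums over $\pi\subset\cA(G)$ are taken with multiplicity.
\item $f_\infty$ is the function of \cite[\S3]{Ko2}, multiplied by the number $|\ker^1(\Q,G)|$ of copies of the canonical model in the moduli space. It has compact support modulo $A$. Its trace on $\pi_\infty$ is a constant multiple of the Euler characteristic of $H^*(\mathfrak g,K_\infty;\pi_\infty\otimes\xi)$.
\item $f_\alpha$ is the spherical function on $G(\Q_p)$ obtained by base change from the characteristic function of the double coset of $\mu(p^{-1})$ over the unramified extension of $E_\p$ of degree $\alpha$.
\end{enumerate}
For $Y=B$ or $Y=\Sh_K$, and $f\in C_c^\infty(G(\Afp))$ bi-invariant under $K^p$, put
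\[
\Lef(Y,f)=\sum_i(-1)^i\Tr\bigl(f\times\Phi_\p^\alpha,\ H^i(Y_{\overline\F_q},\cL)\bigr).
\]
This number does not change when $K^p$ is made smaller.

\begin{definition}
A representation $\pi_p$ of $G(\Q_p)$ is \emph{rigid} if $\Q_p^\times$ acts by an unramified character $\eps_0$ and there is a divisor $y$ of $n$ such that, for every $\wp\mid p$,
\[
\pi_\wp=\prod_a\Speh(h_{\wp,a},y)(\eps_{\wp,a})
\]
with unramified unitary characters $\eps_{\wp,a}$.
\end{definition}

If $p$ splits completely in $F$, then $q=p$ and the primes $\wp$ correspond to the real places of $F^+$. Let $(s_\wp,n-s_\wp)$ be the signature at the place corresponding to $\wp$. We choose the coordinates in (3) so that $\mu(p^{-1})$ has first component $p^{-1}$, and $\wp$-component $\mathrm{diag}(p,\dots,p,1,\dots,1)$ with $s_\wp$ entries $p$. The double coset of this matrix has Satake transform $f_{n1s_\wp}$, and base change replaces $q$ and $X_i$ by their $\alpha$-th powers. Hence
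\begin{equation}\label{falpha}
f_\alpha=\mathbf 1_{p^{-\alpha}\Z_p^\times}\otimes\bigotimes_{\wp\mid p}f_{n\alpha s_\wp}.
\end{equation}

\subsection{The main argument}

\begin{theorem}[Kret]\label{main}
For every $\alpha\geq1$ and every $K^p$-bi-invariant $f\in C_c^\infty(G(\Afp))$,
\begin{equation}\label{final}
\Lef(B,f)=\sum_{\substack{\pi\subset\cA(G)\\ \pi_p\ \mathrm{rigid}}}\Tr(\chi_cf_\alpha,\pi_p)\,\Tr(f_\infty f,\pi^p).
\end{equation}
Suppose that $p$ splits completely in $F$ and that $\pi_p$ is rigid. Then $\Tr(\chi_cf_\alpha,\pi_p)$ is non-zero if and only if, for all $\wp$ and $a$,
\begin{itemize}
\item $n/\gcd(n,s_\wp)$ divides $h_{\wp,a}$ or $y$, and
\item $h_{\wp,a}=1$ in case $s_\wp\in\{0,n\}$.
\end{itemize}
When these conditions hold,
\begin{equation}\label{factor}
\Tr(\chi_cf_\alpha,\pi_p)=\zeta_\pi^\alpha\prod_{\wp\mid p}\Bigl(q^{\alpha s_\wp(n-s_\wp)/2}\prod_a\Pol_{s_\wp/n}(h_{\wp,a},y)\Bigr),
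\end{equation}
where $\zeta_\pi=\eps_0(p)^{-1}\prod_{\wp,a}\eps_{\wp,a}(p)^{s_\wp h_{\wp,a}y/n}$.
\end{theorem}

The starting point is Kottwitz's identity for the whole variety (\cite[proof of Theorem~1]{Ko2}, based on \cite[\S19]{Ko1}). For every $\alpha\geq1$, every sufficiently small $K^p$ and every $K^p$-bi-invariant $f$, it states that
\begin{equation}\label{kottwitz}
\Lef(\Sh_K,f)=\Tr\bigl(f_\infty f_\alpha f,\ \cA(G)\bigr).
\end{equation}

\begin{proposition}\label{truncate}
We have $\Lef(B,f)=\Tr\bigl(f_\infty(\chi_cf_\alpha)f,\ \cA(G)\bigr)$.
\end{proposition}

\begin{proof}
For a $\Q$-algebra $R$ and $g\in G(R)$, let $\ch(g)\in(F\otimes R)[T]$ be the characteristic polynomial of $g$ on the free $F\otimes R$-module $D\otimes R$. Call a polynomial in $F[T]$ \emph{isoclinic} if, for each place $w\mid p$ of $F$, its roots in $\overline F_w$ all have the same valuation. An element $\gamma\in G(\Q)$ is compact at $p$ exactly when $\ch(\gamma)$ is isoclinic.

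We recall the description of fixed points \cite[\S\S14, 16]{Ko1}. Consider pairs $z=(x,u)$, up to isomorphism. Here $x\in\Sh_K(\overline\F_q)$ has abelian variety $\mathsf A$, and $u\colon\mathsf A^{(q^\alpha)}\to\mathsf A$ is a prime-to-$p$ quasi-isogeny that respects the endomorphisms and, up to a scalar, the polarization. Composing $u$ with the relative Frobenius gives a quasi-isogeny $\varphi$ of $\mathsf A$. Through the level structure, $\varphi^{-1}$ defines an element $\gamma_z\in G(\Afp)$, up to conjugation by $K^p$. (With the opposite convention for Hecke operators one takes $\varphi$; nothing below changes.) The fixed points of the correspondence of a double coset, twisted by $\Phi_\p^\alpha$, are the $z$ with $\gamma_z$ in that double coset.

The polynomial $\ch(\gamma_z)$ lies in $F[T]$. Indeed, for $a\in F$ and $j\in\Z$, the trace of $a\varphi^j$ is the same rational number on all Tate modules and on the Dieudonn\'e module. A power of $\varphi$ is the Frobenius endomorphism of $\mathsf A$ over a finite field times a prime-to-$p$ quasi-isogeny commuting with it. So the valuations at $w$ of the roots of $\ch(\gamma_z)$ are, up to a common non-zero factor, the slopes of $\mathsf A[w^\infty]$. The point $x$ is basic when each $\mathsf A[w^\infty]$ has a single slope. Thus
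\begin{equation}\label{basic}
x\in B\iff\ch(\gamma_z)\text{ is isoclinic.}
\end{equation}

Let $Y$ be $B$ or $\Sh_K$. It is proper, and the Hecke correspondences on it are finite \'etale. For such correspondences, twisted by $\Phi_\p^\alpha$, the fixed points are finite in number and the Lefschetz number is the sum of the traces on their stalks. This holds for all $\alpha\geq1$ by \cite[Theorem~1.2.2(a), (c)]{Va}, whose hypothesis is that $q^\alpha$ exceed the ramification degree, here $1$. Therefore
\begin{equation}\label{lefschetz}
\Lef(Y,f)=\vol(K^p)\sum_{z=(x,u),\ x\in Y}f(\gamma_z)\,\tau(z),
\end{equation}
where the trace $\tau(z)$ on the stalk of $\cL$ depends neither on $Y$ nor on $f$.

On the automorphic side, the compactness of the quotient gives, for any test function $\phi$,
\begin{equation}\label{kernel}
\Tr(\phi,\cA(G))=\int_{G(\Q)A\backslash G(\A)}\ \sum_{\gamma\in G(\Q)}\phi(g^{-1}\gamma g)\,dg.
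\end{equation}
Only finitely many conjugacy classes of $G(\Q)$ have an adelic conjugate in the support of $\phi$, because $G(\Q)$ is discrete and cocompact in $G(\A)/A$.

Now let $\Sigma\subset F[T]$ consist of the $\ch(\gamma_z)$ with $f(\gamma_z)\neq0$, together with the $\ch(\gamma)$ for those $\gamma\in G(\Q)$ that have a conjugate in the support of $f_\infty f_\alpha f$. This set is finite. The field $F$ embeds in $F\otimes\Afp$, which is Hausdorff and has a basis of compact open sets. So there is a locally constant function $\theta$ on the monic polynomials of degree $n^2$ over $F\otimes\Afp$ that is $1$ on the isoclinic members of $\Sigma$ and $0$ on the other members. Put
\[
f'(g)=\theta(\ch(g))\,f(g)\qquad(g\in G(\Afp)).
\]
Shrink $K^p$ so that $f'$ is bi-invariant under it. A pair $z$ at the new level lies over a pair at the old level with the same $\varphi$. So it remains true that $\ch(\gamma_z)\in\Sigma$ whenever $f(\gamma_z)\neq0$. We obtain
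\[
\Lef(B,f)=\Lef(\Sh_K,f')=\Tr\bigl(f_\infty f_\alpha f',\cA(G)\bigr)=\Tr\bigl(f_\infty(\chi_cf_\alpha)f,\cA(G)\bigr).
\]
The first equality holds term by term in \eqref{lefschetz}, by \eqref{basic}. The second is \eqref{kottwitz}. The third holds term by term in \eqref{kernel}, since $\theta(\ch(\gamma))=\chi_c(\gamma)$ for every $\gamma\in G(\Q)$ that contributes.
\end{proof}

The next argument is Kret's (\cite[\S2]{Kr1}, \cite[\S4.2]{Kr2}).

\begin{proposition}\label{rigid}
Let $\pi\subset\cA(G)$. If $\Tr(f_\infty,\pi_\infty)$ and $\Tr(\chi_cf_\alpha,\pi_p)$ are non-zero, then $\pi_p$ is rigid.
\end{proposition}

\begin{proof}
The function $f_\alpha$ is spherical, so $\eps_0$ is unramified. By \eqref{clozel}, each $\pi_\wp$ has a Jacquet module with a non-zero spherical vector, so $\pi_\wp$ is semistable.

The representation $\pi$ is cohomological. We apply base change to $D^\times$ (\cite{CL}, \cite[Theorem~VI.2.1]{HT}, \cite[Annexe~A]{Fa}), followed by the Jacquet--Langlands correspondence \cite[Theorem~5.1]{Ba}. Together they give a discrete automorphic representation $\Pi$ of $\GL_n(\A_F)$ with the following properties:
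\begin{itemize}
\item $\Pi$ is conjugate self-dual;
\item at each complex embedding, its infinitesimal character consists of $n$ distinct elements of $\frac{n-1}2+\Z$;
\item for each $\wp\mid p$ there is a place $w\mid\wp$ with $\Pi_w\cong\pi_\wp$.
\end{itemize}
By \cite{MW} there are a unique factorization $n=dy$ and a unique cuspidal representation $\omega$ of $\GL_d(\A_F)$ such that $\Pi$ is the irreducible quotient of $\omega\nu^{(y-1)/2}\times\dots\times\omega\nu^{(1-y)/2}$. Uniqueness makes $\omega$ conjugate self-dual, hence unitary. Its infinitesimal character consists of $d$ distinct elements of $\frac{n-y}2+\Z$.

Let $\psi$ be a unitary Hecke character of $\cK$ extending the quadratic character of $\A^\times$ attached to $\cK$. Twisting by $\psi\circ N_{F/\cK}$ preserves conjugate self-duality and shifts infinitesimal characters by elements of $\frac12+\Z$. So either $\omega$ or its twist is regular algebraic. A regular algebraic, conjugate self-dual, cuspidal representation over a CM field is tempered at all finite places \cite[Theorem~1.2]{Ca}. Hence $\omega_w=\prod_a\delta_a$ with unitary discrete series $\delta_a$.

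Since $\Pi_w$ is semistable, we have $\delta_a=\St_{h_a}(\eps_a)$ with $\eps_a$ unramified and unitary. The product $\prod_a\Speh(h_a,y)(\eps_a)$ is irreducible, because its factors are unitary \cite{Ta1} and induction from an irreducible unitary representation is irreducible \cite{Be}. It has the same Langlands data as $\Pi_w$, so it is isomorphic to $\pi_\wp$. The integer $y$ is global and does not depend on $\wp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Expand the trace in Proposition~\ref{truncate} as a sum over $\pi\subset\cA(G)$. By Proposition~\ref{rigid}, the terms with $\pi_p$ not rigid vanish. This gives \eqref{final}.

If $p$ splits completely, \eqref{falpha} shows that $\Tr(\chi_cf_\alpha,\pi_p)$ is the product of $\eps_0(p)^{-\alpha}$ and the traces $\Tr(\chi_cf_{n\alpha s_\wp},\pi_\wp)$. For each $\wp$ take $\lambda=s_\wp/n$, whose denominator is $n/\gcd(n,s_\wp)$. Then \eqref{normal}, Lemma~\ref{ring} and Theorem~\ref{speh} give \eqref{factor} and the criterion for non-vanishing.
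\end{proof}

\begin{remark}
The power $q^{\alpha s_\wp(n-s_\wp)/2}$ occurs once for each $\wp$. In the product displayed at the end of \cite[\S4.2]{Kr2} it is repeated for each index $a$, which should be corrected accordingly.
\end{remark}

\section{Examples}

Take $n=6$ and $s=3$, so that $\lambda=\frac12$, and write $Q=q^\alpha$. For both $\Speh(2,3)$ and $\Speh(3,2)$ we have $x_0=-\frac32$, and $w_0$ is a transposition. The determinants in \eqref{lgv} are
\[
c(\Speh(2,3))=\begin{vmatrix}0&Q^{-1}+Q^{-2}\\ Q^{-1/2}&0\end{vmatrix}=-Q^{-3/2}-Q^{-5/2}
\]
and
\[
c(\Speh(3,2))=\begin{vmatrix}Q^{1/2}&0&Q^{-1}+Q^{-2}\\ 0&Q^{-1/2}&0\\ 1&0&Q^{-3/2}\end{vmatrix}=-Q^{-5/2}.
\]
The entry $1$ in the second determinant is the path of length zero at $\Lambda(\frac12)$. It rules out the path of weight $Q^{-1}$, which touches the line at that point.

Multiplying by $Q^{9/2}$ gives the compact traces $-Q^3-Q^2$ and $-Q^2$ of $f_{6\alpha3}$. The second is the value found in \cite[Figure~4]{Kr2}. The first is listed in \cite[\S5.3]{Kr2} without the factor $\sign(w_0)=-1$.

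\end{document}
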